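\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Lattice points in annuli of polynomially small width for generic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the points of a planar lattice in an annulus centred at the origin, of width $\rho$ and random radius in $[T,2T]$. Bleher and Lebowitz conjectured a Gaussian limit when $\rho\to0$ and $\rho T\to\infty$. Wigman proved this for generic lattices when $\rho$ decays more slowly than every power of $T$. We prove a quantitative version which reaches polynomially small widths. For almost every lattice and $\rho\gg T^{-\theta}$, with $\theta$ small, every limit law has Gaussian moments up to order $c\,\theta^{-2/3}$ and lies within $O(\theta^{1/3})$ of the Gaussian law. The earlier method controls only $O(\log(1/\theta))$ moments.

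We also obtain a rate of convergence, which has exact order $\rho\log(1/\rho)$ for slowly shrinking annuli, and the conjectured variance in the whole Bleher--Lebowitz range under a weak Diophantine condition. The main new step is a bound for near-relations between lengths of lattice vectors, which combines sublevel set estimates with decoupling.
\end{abstract}

\section{Introduction}

Up to similarity, every planar lattice has the form $\Lambda=\langle1,z\rangle$, where $z=\alpha+i\beta$ and $\beta>0$. Let $N_\Lambda(t)$ be the number of its points in the disc $|x|\le t$. The normalized remainder for the annulus of inner radius $t$ and width $\rho$ is
\[
S_\Lambda(t,\rho)=\frac{N_\Lambda(t+\rho)-N_\Lambda(t)-\frac{\pi}{\beta}(2t\rho+\rho^2)}{\sqrt t}.
\]
Put $\sigma^2=4\pi\rho/\beta$, and let $\mu_{T,\rho}$ be the law of $S_\Lambda(t,\rho)/\sigma$ when $t$ is uniform in $[T,2T]$. Throughout, $G$ is a standard Gaussian variable, and
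\[
D(X)=\sup_{x\in\R}\big|\PP(X\le x)-\PP(G\le x)\big|.
\]
We write $D_\Lambda(T,\rho)$ for this quantity when $X$ has law $\mu_{T,\rho}$.

For discs the normalized remainder has a non-Gaussian limit law, by work of Heath-Brown \cite{HB} and Bleher \cite{B}. For annuli with $\rho\to0$ and $\rho T\to\infty$, Bleher and Lebowitz \cite{BL1} conjectured a Gaussian limit. Under the restriction that $\rho\gg T^{-\delta}$ for every $\delta>0$, this was proved by Hughes and Rudnick \cite{HR} for $\Z^2$, and by Wigman \cite{W1} for generic rectangular lattices, in both cases with a different variance. Under the same restriction, Wigman \cite{W2} proved that $D_\Lambda(T,\rho)\to0$ when $(\alpha,\beta)$ is algebraically independent and strongly Diophantine, and hence for almost every $z$.

These proofs compute the $m$-th moment by bounding a sum of $m$ square roots from below, after multiplying it by all its conjugates. This permits $\rho=T^{-\theta}$ only when $\theta$ is exponentially small in $m$. For a given $\theta$ it therefore controls $O(\log(1/\theta))$ moments. Our main result replaces the logarithm by a power.

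\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for almost every $z$. Let $\theta>0$, and suppose that $\rho=\rho(T)\to0$ and $\rho\gg T^{-\theta}$. Then
\begin{equation}\label{eq:main}
\limsup_{T\to\infty}D_\Lambda(T,\rho)\le C\,\theta^{1/3}.
\end{equation}
Moreover, every weak limit point $\mu$ of $\mu_{T,\rho}$ satisfies
\begin{equation}\label{eq:mainmom}
\int x^j\,d\mu(x)=\E G^j\qquad\text{for all integers }1\le j<(18\theta)^{-2/3}-2 .
\end{equation}
\end{theorem}

With a smaller exponent we have a bound which is uniform in $T$ and $\rho$. It gives a rate of convergence throughout the range of \cite{W2}, and its first term cannot be improved.

\begin{theorem}\label{thm:rate}
For almost every $z$, all $T\ge2$ and all $0<\rho\le\frac12$,
\begin{equation}\label{eq:rate}
D_\Lambda(T,\rho)\ll_\Lambda\rho\log\frac1\rho+\Big(\frac{\log(1/\rho)}{\log T}\Big)^{1/4}.
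\end{equation}
There is also $\rho_0=\rho_0(\Lambda)>0$ such that
\begin{equation}\label{eq:lower}
D_\Lambda(T,\rho)\gg_\Lambda\rho\log\frac1\rho\qquad\text{if }\ \exp\big(-\tfrac15(\log T)^{1/3}\big)\le\rho\le\rho_0 .
\end{equation}
In particular $D_\Lambda(T,\rho)\asymp_\Lambda\rho\log(1/\rho)$ for $(\log T)^{-1/4}\le\rho\le\rho_0$.
\end{theorem}

For the variance we reach the whole conjectured range. Call $z$ \emph{admissible} if $1,\alpha,|z|^2$ are linearly independent over $\Q$ and there are $c,N_0>0$ with
\begin{equation}\label{eq:dioph}
\dist(q\alpha,\Z)+\dist(q|z|^2,\Z)\ge c\,q^{-N_0}\qquad(q=1,2,\dots).
\end{equation}
Almost every $z$ is admissible, and so is every $z$ satisfying the hypotheses of \cite{W2}.

\begin{theorem}\label{thm:var}
If $z$ is admissible, $\rho\to0$ and $\rho T\to\infty$, then
\[
\frac1T\int_T^{2T}S_\Lambda(t,\rho)^2\,dt\sim\frac{4\pi\rho}{\beta}.
\]
\end{theorem}

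Variance asymptotics for rectangular lattices go back to \cite{BL2}. The deep input for theorem \ref{thm:var} is the theorem of Eskin, Margulis and Mozes \cite{EMM} on forms of signature $(2,2)$.

\paragraph{Remark:} The conjecture predicts that the left side of \eqref{eq:main} vanishes for every $\theta<1$. We do not prove this for any fixed $\theta>0$. Also, the exceptional null set in theorems \ref{thm:main} and \ref{thm:rate} comes from the Borel--Cantelli lemma, and we do not claim that it avoids every pair treated in \cite{W2}.

\medskip
We keep the scheme of \cite{HR,W2}: truncate the Fourier expansion, compute moments, and return to the sharp count. The independent model below goes back to \cite{HB,B}. Comparison with such a model was used by Lamzouri \cite{L} to obtain rates for discs.

What is new is the treatment of the off-diagonal terms. We regard a signed sum of $m$ lengths as a function of $z$. If it never vanishes approximately to order about $\sqrt m$, it is small only for very few $z$. If it does, its terms nearly solve a system of Vinogradov type, and the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG} shows that such sums are rare.

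\section{The distribution of $S_M$}\label{sec:trunc}

Write $e(x)=e^{2\pi ix}$, $\langle g\rangle=\frac1T\int_T^{2T}g(t)\,dt$ and $\|g\|_T=\langle|g|^2\rangle^{1/2}$. We always assume $T\ge2$ and $0<\rho\le\frac12$. In this section and in section \ref{sec:unsmooth}, implied constants and the constants $C$ may depend on $\Lambda$ unless we say otherwise.

The dual lattice is $\Lambda^*=(i/\beta)\Lambda$, and it has covolume $1/\beta$. For $M\ge1$ put
\[
F_M(t)=\frac1{\pi\beta}\sum_{\substack{k\in\Lambda^*\\0<|k|\le M}}\frac{\cos(2\pi t|k|-\frac{3\pi}4)}{|k|^{3/2}},\qquad S_M(t)=F_M(t+\rho)-F_M(t).
\]
We show in section \ref{sec:unsmooth} that $S_M$ approximates $S_\Lambda$ when $\rho M$ is large.

Let $v$ run over the primitive vectors of $\Lambda^*$, one from each pair $\pm v$. Define
\begin{gather*}
f(u)=\sum_{n\ge1}n^{-3/2}\cos\big(2\pi nu-\tfrac{3\pi}4\big),\\
Y_v(u)=\frac{2}{\pi\beta\sigma|v|^{3/2}}\big(f(u+\rho|v|)-f(u)\big).
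\end{gather*}
The function $Y_v$ has period $1$ and mean $0$. For $n\neq0$, since $|\sin x|\le|x|^{1/2}$,
\begin{equation}\label{eq:coef}
|\hat Y_v(n)|=\frac{2\,|\sin(\pi\rho|nv|)|}{\pi\beta\sigma|nv|^{3/2}}\ll\frac1{|nv|}.
\end{equation}
Let $Y_{v,M}$ be the part of its Fourier series with $|nv|\le M$. Then
\[
S_M(t)/\sigma=\sum_vY_{v,M}(t|v|).
\]
We compare this with
\[
Z_M=\sum_vY_{v,M}(U_v),\qquad Z=\sum_vY_v(U_v),
\]
where the $U_v$ are independent and uniform on $\R/\Z$.

\begin{theorem}\label{thm:trunc}
For almost every $z$ the following hold.
\begin{enumerate}
\item[(a)] Fix $m\ge1$. If $\rho\to0$, $\rho M\to\infty$ and $M^{18m^{3/2}}=o(T)$, then $\langle(S_M/\sigma)^m\rangle\to\E G^m$.
\item[(b)] If $M\ge M_0(\Lambda)$, then for all $m\ge1$
\[
\big|\langle(S_M/\sigma)^m\rangle-\E Z_M^m\big|\le M^{8m^2}/T .
\]
\end{enumerate}
\end{theorem}

The proof is in section \ref{ssec:higher}.

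\subsection{The independent model}

\begin{lemma}\label{lem:model}
Uniformly in $\rho$ and $M$:
\begin{enumerate}
\item[(i)] $\E Z^2=1+O(\rho\log\frac1\rho)$ and $\E(Z-Z_M)^2\ll(\rho M)^{-1}$;
\item[(ii)] $\E|Z_M|^m\le(Cm)^{m/2}$ for all $m\ge1$;
\item[(iii)] $D(Z)\ll\rho\log\frac1\rho$;
\item[(iv)] for small $\rho$ there is $\kappa\asymp\rho\log\frac1\rho$ such that
\[
\E\sin(\lambda Z)=-\tfrac16\kappa\lambda^3e^{-\lambda^2\E Z^2/2}+O(\rho)\qquad(0\le\lambda\le1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:coef},
\[
\E Z^2=\frac{4}{\pi^2\beta^2\sigma^2}\sum_{k\in\Lambda^*\setminus\{0\}}\frac{\sin^2(\pi\rho|k|)}{|k|^3},
\]
and $\E(Z-Z_M)^2$ is the part with $|k|>M$. This gives the second claim. The number of $k$ with $0<|k|\le r$ is $\pi\beta r^2+O(\min(r,r^2))$. The derivative of $r^{-3}\sin^2(\pi\rho r)$ is $O(\min(\rho^2r^{-2},\rho r^{-3}))$. By partial summation the sum over $k$ equals
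\[
2\pi\beta\int_0^\infty\frac{\sin^2(\pi\rho r)}{r^2}\,dr+O\big(\rho^2\log\tfrac1\rho\big)=\pi^3\beta\rho+O\big(\rho^2\log\tfrac1\rho\big).
\]

(ii) Since $\sum_nn^{-3/2}\min(1,nh)\ll h^{1/2}$, formula \eqref{eq:coef} gives
\begin{equation}\label{eq:sup}
|Y_v|,\ |Y_{v,M}|\ll1/|v| .
\end{equation}
Let $\lambda$ be real with $|\lambda|\ge1$. The vectors with $|v|\le|\lambda|$ contribute $O(\lambda^2)$ to $\lambda Z_M$. For the others $\lambda Y_{v,M}$ is bounded and has mean zero, so $\E e^{\lambda Y_{v,M}}\le\exp(C\lambda^2\E Y_v^2)$. Hence $\E e^{\lambda Z_M}\le e^{C\lambda^2}$. Now use $|x|^m\le m!\,\lambda^{-m}(e^{\lambda x}+e^{-\lambda x})$ with $\lambda=\sqrt m$.

(iii) Hurwitz's formula gives $f(u)=c_0\,\zeta(-\frac12,u)$ for $0<u\le1$, where $c_0=2^{3/2}\pi$. Thus on $(-1,1)$ we have
\[
f(u)=c_0\sqrt{u_+}+c_0\,\zeta(-\tfrac12,1+u),
\]
and the last term is smooth. For $|u|\le\frac12$ and $0<h\le\frac14$ it follows that
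\[
f(u+h)-f(u)=c_0h^{1/2}g(u/h)+O(h),\qquad g(x)=\sqrt{(x+1)_+}-\sqrt{x_+}.
\]
Here $g\ge0$ and $g\in L^3(\R)$, so the main term has $L^3$ norm $\asymp h^{5/6}$. Consequently $\int_0^1(f(u+h)-f(u))^3du\asymp h^{5/2}$ when $h$ is at most some constant $h_0>0$. For all $h>0$ we have $\int_0^1|f(u+h)-f(u)|^3du\ll\min(h^{5/2},1)$. Taking $h=\rho|v|$ gives
\[
\E|Y_v|^3\ll\min\big(\rho|v|^{-2},\rho^{-3/2}|v|^{-9/2}\big),
\]
and $\E Y_v^3\asymp\rho|v|^{-2}$ for $|v|\le h_0/\rho$. Summing, and using \eqref{eq:sup}, we get
\begin{equation}\label{eq:34}
\sum_v\E|Y_v|^3\ll\rho\log\tfrac1\rho,\qquad\sum_v\E Y_v^4\ll\rho .
\end{equation}
The Berry--Esseen theorem for independent summands \cite[XVI.5]{F}, together with (i), proves (iii).

(iv) Put $\kappa=\sum_v\E Y_v^3$. The terms with $|v|>h_0/\rho$ contribute $O(\rho)$, and primitive vectors have positive density. So $\kappa\asymp\rho\log\frac1\rho$ for small $\rho$. By \eqref{eq:34} every $\E Y_v^2$ is then small. Expanding $\log\E e^{i\lambda Y_v}$ and summing over $v$ gives
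\[
\E e^{i\lambda Z}=\exp\big(-\tfrac12\lambda^2\E Z^2-\tfrac i6\kappa\lambda^3+O(\rho)\big).
\]
Take imaginary parts.
\end{proof}

\subsection{The variance}

Let $P(K,\delta)$ be the number of pairs $k,l\in\Lambda^*$ with $|k|,|l|\le K$ and $0<\big||k|^2-|l|^2\big|\le\delta$. Put
\[
P^*(\delta)=\sup_{K\ge1}K^{-2}P(K,\delta).
\]
Proposition \ref{prop:pairs} below shows that $P^*(\delta)\to0$ as $\delta\to0$ when $z$ is admissible.

\begin{proposition}\label{prop:var}
Let $z$ be admissible, fix $B\ge2$, and let $M=B/\rho$. If $\rho\to0$ and $\rho T\to\infty$, then $\langle(S_M/\sigma)^2\rangle=1+O(1/B)+o(1)$.
\end{proposition}

\begin{proof}
Take Selberg's functions $\omega_-\le1_{[1,2]}\le\omega_+$, which are at $L^1$ distance $1/B$ from $1_{[1,2]}$ and have Fourier support in $[-B,B]$ (see \cite{V}). The mean square lies between the two quantities
\[
\sum_{|nv|,\,|n'v'|\le M}\hat Y_v(n)\hat Y_{v'}(n')\,\hat\omega_\pm\big(-T(n|v|+n'|v'|)\big).
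\]
Since $|a+bz|^2=a^2+2ab\alpha+b^2|z|^2$, admissibility shows that $|k|=|l|$ only for $l=\pm k$. By lemma \ref{lem:model}(i), the terms of frequency zero therefore contribute $(1\pm1/B)\E Z_M^2=1+O(1/B)+o(1)$.

For large $T$, every other nonzero term comes from vectors $k=nv$ and $l=n'v'$ with $0<\big||k|-|l|\big|\le B/T$. These satisfy $0<\big||k|^2-|l|^2\big|\le\delta$, where $\delta=2BM/T\to0$. Group them by the dyadic size $K$ of $|k|\asymp|l|$. By \eqref{eq:coef} their total contribution is
\[
\ll P^*(\delta)\sum_{K=1,2,4,\dots}\min\big(\rho K,(\rho K)^{-1}\big)\ll P^*(\delta)=o(1).\qedhere
\]
\end{proof}

\subsection{The higher moments}\label{ssec:higher}

For $k=(a,b)\in\Z^2$ put $\|k\|=\max(|a|,|b|)$. An \emph{$m$-tuple of height $M$} consists of signs $\epsilon_1,\dots,\epsilon_m$ and nonzero vectors $k_\nu=(a_\nu,b_\nu)\in\Z^2$ with $\|k_\nu\|\le M$. Its \emph{weight} is $\prod_\nu\|k_\nu\|^{-1}$, and its \emph{phase} is the function
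\[
\Phi(z)=\sum_{\nu=1}^m\epsilon_\nu|a_\nu+b_\nu z| .
\]
There are at most $(18M^2)^m$ such tuples, of total weight at most $(16M)^m$. Collecting proportional vectors, we can write $\Phi=\sum n_{a,b}|a+bz|$ with integer coefficients, where $(a,b)$ runs over primitive vectors modulo sign. The tuple is \emph{diagonal} if all the $n_{a,b}$ vanish. Let $W_m(z;M,\delta)$ be the total weight of the non-diagonal $m$-tuples of height $M$ with $|\Phi(z)|\le\delta$.

\begin{proof}[Proof of theorem \ref{thm:trunc}]
Choose a power of two $M_1$, with $M\le M_1\le CM$, such that every $(i/\beta)(a+bz)\in\Lambda^*$ of length at most $M$ has $\|(a,b)\|\le M_1$. Expand $(S_M/\sigma)^m$ into exponentials. Distinct terms correspond to distinct $m$-tuples of height $M_1$. Each term has frequency $\Phi(z)/\beta$, and by \eqref{eq:coef} its coefficient is at most $C^m$ times the weight. The diagonal terms add up to exactly $\E Z_M^m$. Since $|\langle e(\xi t)\rangle|\le\min(1,1/(T|\xi|))$, for every $\delta>0$ we obtain
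\[
\big|\langle(S_M/\sigma)^m\rangle-\E Z_M^m\big|\le C^m\Big(W_m(z;M_1,\delta)+\frac{M^m}{T\delta}\Big).
\]
For (b), take $\delta=M_1^{-6m^2}$ and apply proposition \ref{prop:tuples}(b) below. For (a), take $\delta=M_1^{-17m^{3/2}}$. The right side then tends to zero by proposition \ref{prop:tuples}(a). By lemma \ref{lem:model}, $Z_M$ converges in law to $G$ and has bounded moments of every order, so $\E Z_M^m\to\E G^m$.
\end{proof}

\section{Bounding the number of close pairs and tuples}

\subsection{Statement of the results}

\begin{proposition}\label{prop:pairs}
If $z$ is admissible, then $P^*(\delta)$ is finite for every $\delta>0$, and $P^*(\delta)\to0$ as $\delta\to0$.
\end{proposition}

\begin{proposition}\label{prop:tuples}
For almost every $z$:
\begin{enumerate}
\item[(a)] for each $m$, $W_m(z;M,M^{-17m^{3/2}})\to0$ as $M\to\infty$ through powers of two;
\item[(b)] $W_m(z;M,M^{-6m^2})=0$ for all integers $M\ge M_0(z)$ and all $m\ge1$.
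\end{enumerate}
\end{proposition}

\subsection{Close pairs}

\begin{theorem}[{\cite[Theorem 1.3]{EMM}}]\label{thm:emm}
Let $Q$ be a real quadratic form of signature $(2,2)$. Suppose that for some $N$ there are no integral form $Q'$ and real $y\ge2$ with $\|Q-Q'/y\|\le y^{-N}$. Then there is $\lambda_Q>0$ such that, for every interval $(a,b)$, the number of $x\in\Z^4$ with $|x|<K$ and $a<Q(x)<b$ which lie in no rational isotropic subspace is asymptotic to $\lambda_Q(b-a)K^2$ as $K\to\infty$.
\end{theorem}

\begin{proof}[Proof of proposition \ref{prop:pairs}]
Take $Q(x)=|x_1+x_2z|^2-|x_3+x_4z|^2$. Suppose that $\|Q-Q'/y\|\le y^{-N}$, and let $q$ be the coefficient of $x_1^2$ in $Q'$. Then $|q-y|\ll y^{1-N}$, and so
\[
\dist(2q\alpha,\Z)+\dist(2q|z|^2,\Z)\ll y^{1-N}.
\]
For large $N$ we have $1\le q\le2y$, and this contradicts \eqref{eq:dioph} because $y\ge2$. Thus theorem \ref{thm:emm} applies. Points with $Q(x)\ne0$ lie in no isotropic subspace, so
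\[
\limsup_{K\to\infty}K^{-2}P(K,\delta)\ll\delta .
\]
This proves finiteness. Given $\varepsilon>0$, it also provides $\delta_0$ and $K_0$ with $P(K,\delta_0)\le\varepsilon K^2$ for $K\ge K_0$. For all small enough $\delta\le\delta_0$ we have $P(K_0,\delta)=0$, and then $P^*(\delta)\le\varepsilon$.
\end{proof}

\subsection{Sublevel sets of a phase}

For the rest of this section fix a closed square $U$ in the upper half-plane. Constants may depend on $U$. It suffices to prove proposition \ref{prop:tuples} for almost every $z\in U$.

Let $\partial=\frac12(\partial_\alpha-i\partial_\beta)$. For $k=(a,b)\ne0$ write $w=a+bz$ and $\zeta=b/w$. On $U$ we have $|w|\asymp\|k\|$ and $|\zeta|\ll1$. Moreover
\begin{equation}\label{eq:deriv}
\partial^j|w|=\gamma_j|w|\zeta^j,\qquad\gamma_j=\prod_{0\le l<j}\big(\tfrac12-l\big),\qquad|\gamma_j|\ge\tfrac14 .
\end{equation}

\begin{lemma}\label{lem:sub}
There is $C=C(U)$ such that for the phase $\Phi$ of any $m$-tuple, any $1\le j\le m$ and any $\delta,\eta>0$,
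\[
\meas\{z\in U:\ |\Phi(z)|\le\delta,\ |\partial^j\Phi(z)|>\eta\}\le C^m(\delta/\eta)^{1/j}.
\]
\end{lemma}

\begin{proof}
Differentiation in the direction $e^{i\phi}$ is $\partial_\phi=e^{i\phi}\partial+e^{-i\phi}\bar\partial$. With $\phi_l=\pi l/(j+1)$ we have
\[
\partial^j=\frac1{j+1}\sum_{l=0}^je^{-ij\phi_l}\partial_{\phi_l}^j .
\]
So at each point of our set one of these $j+1$ directional derivatives exceeds $\eta$ in absolute value. By Fubini's theorem it suffices to prove the corresponding bound on a segment in $U$, parametrized by arclength $x$.

On the segment $\Phi=\sum\epsilon_\nu\sqrt{q_\nu(x)}$, where the $q_\nu$ are polynomials of degree at most $2$ which are positive there. By induction, $(\sqrt{q_\nu})^{(j)}$ is $q_\nu^{1/2-j}$ times a polynomial of degree at most $j$. Hence
\[
(\Phi^{(j)}\pm\eta)\prod_\nu q_\nu^j=P_0+\sum_\nu P_\nu\sqrt{q_\nu}
\]
with polynomials $P_\nu$ of degree at most $2jm$. If this function vanishes identically, then $|\Phi^{(j)}|>\eta$ holds nowhere on the segment. Otherwise take its norm from the field $\R(x)(\sqrt{q_1},\dots,\sqrt{q_m})$ to $\R(x)$. The norm is a product of at most $2^m$ functions $P_0+\sum\pm P_\nu\sqrt{q_\nu}$, including the given one, and it is a nonzero polynomial of degree at most $2^m(2jm+1)$. Thus $\{|\Phi^{(j)}|>\eta\}$ is a union of at most $C^m$ intervals.

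On each of these intervals, van der Corput's sublevel estimate bounds the measure $\ell$ of $\{|\Phi|\le\delta\}$ by $2j(\delta/\eta)^{1/j}$. Indeed, if $\ell>0$, the closure of this set contains points $x_0,\dots,x_j$ with $|x_r-x_s|\ge|r-s|\ell/j$. The $j$-th divided difference of $\Phi$ at these points then gives $\eta\le\delta(2j/\ell)^j$.
\end{proof}

\begin{lemma}\label{lem:crude}
There is $C=C(U)$ such that for $M\ge C$, every non-diagonal $m$-tuple of height $M$ and every $\delta>0$,
\[
\meas\{z\in U:|\Phi(z)|\le\delta\}\le C^mM^3\delta^{1/m}.
\]
\end{lemma}

\begin{proof}
Write $\Phi=\sum_{\nu=1}^sn_\nu|w_\nu|$, with $1\le s\le m$, nonzero integers $n_\nu$, and pairwise non-proportional primitive vectors $(a_\nu,b_\nu)$. For $\nu\ge2$,
\[
|\zeta_1-\zeta_\nu|=\frac{|b_1a_\nu-a_1b_\nu|}{|w_1w_\nu|}\gg M^{-2}.
\]
Let $\prod_{\nu\ge2}(X-\zeta_\nu)=\sum_{j<s}p_jX^j$, so that $\sum|p_j|\le C^m$. By \eqref{eq:deriv},
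\[
\sum_{j<s}\frac{p_j}{\gamma_j}\,\partial^j\Phi=n_1|w_1|\prod_{\nu\ge2}(\zeta_1-\zeta_\nu).
\]
Therefore $\max_{j<m}|\partial^j\Phi|>M^{-3m}$ everywhere on $U$, once $M$ is large in terms of $U$ alone. If $\delta\le M^{-3m}$, apply lemma \ref{lem:sub} with $\eta=M^{-3m}$ and sum over $1\le j<m$. If $\delta>M^{-3m}$, the claim is trivial.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:tuples}(b)]
For $m=1$ we have $|\Phi|\gg1$. For $m\ge2$ and $M\ge18C$, lemma \ref{lem:crude} shows that $W_m(z;M,M^{-6m^2})\neq0$ on a set of measure at most
\[
(18M^2)^mC^mM^{3-6m}\le M^{3-3m}.
\]
This is summable over $m\ge2$ and $M$, so the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Phases which vanish to high order}

We use the theorem of Bourgain, Demeter and Guth \cite[Theorem 1.2]{BDG} in its standard equivalent form in terms of Fourier supports (compare \cite{GLYZ}).

\begin{theorem}\label{thm:bdg}
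Let $n\ge2$, $p=n(n+1)$ and $C_0,\varepsilon>0$. Divide $[0,1]$ into $K$ equal intervals $I$. If each $g_I$ is a Schwartz function on $\R^n$ with Fourier support within distance $C_0K^{-n}$ of $\{(s,s^2,\dots,s^n):s\in I\}$, then
\[
\Big\|\sum_Ig_I\Big\|_p\ll_{n,C_0,\varepsilon}K^\varepsilon\Big(\sum_I\|g_I\|_p^2\Big)^{1/2}.
\]
\end{theorem}

We need the version for the cone over this curve. It follows by the iteration of Pramanik and Seeger \cite{PS}, used in the same way by Bourgain and Demeter \cite{BD}.

\begin{lemma}\label{lem:cone}
Let $n,p,\varepsilon$ be as above, and let the integer $K$ be large in terms of $n$ and $\varepsilon$. Divide $[0,1]$ into $K^\ell$ equal intervals $I$. Suppose that each $g_I$ is a Schwartz function on $\R^{n+1}$ with Fourier support within distance $K^{-n\ell}$ of
\[
\{r(1,s,\dots,s^n):\ 1\le r\le1+K^{-n},\ s\in I\}.
\]
Then $\|\sum_Ig_I\|_p\le K^{\varepsilon\ell}(\sum_I\|g_I\|_p^2)^{1/2}$.
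\end{lemma}

\begin{proof}
For a union $H$ of intervals $I$ put $g_H=\sum_{I\subset H}g_I$. Let $H=[s_0,s_0+h]$ be a $K$-adic interval with $h\ge K^{1-\ell}$. The linear map taking $(1,s,\dots,s^n)$ to $(1,s',\dots,s'^n)$, where $s'=(s-s_0)/h$, has norm $O_n(h^{-n})$. Apply it to the Fourier supports and drop the first coordinate. The supports belonging to the $K$ children $H'$ of $H$ then lie within $O_n(K^{-n})$ of the $K$ arcs in theorem \ref{thm:bdg}.

Apply that theorem with the first spatial variable fixed, and integrate over this variable using Minkowski's inequality. For large $K$ this gives
\[
\|g_H\|_p\le K^\varepsilon\Big(\sum_{H'}\|g_{H'}\|_p^2\Big)^{1/2}.
\]
Iterate $\ell$ times, starting from $H=[0,1]$.
\end{proof}

From now on $m$ is fixed, and constants may depend on it. Put
\[
J=\lceil\sqrt m/2\rceil,\qquad n=2J,\qquad p=n(n+1).
\]
Then $J\le\sqrt m$ and $p\ge m$.

\begin{lemma}\label{lem:flat}
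Fix $C_1\ge1$. Uniformly in $z\in U$, the $m$-tuples of height $M$ with
\begin{equation}\label{eq:flat}
\max_{0\le j\le J}|\partial^j\Phi(z)|\le C_1M^{-5J}
\end{equation}
have total weight $O(M)$.
\end{lemma}

\begin{proof}
We may assume that $M$ is large. For $k=(a,b)$ write $w=a+bz=|w|e^{i\phi}$ and put
\[
\xi(k)=|w|\big(\cos^{n-j}\phi\,\sin^j\phi\big)_{0\le j\le n}\in\R^{n+1}.
\]
We have $e^{-2i\phi}=1-2i\beta\zeta$. So \eqref{eq:deriv}, \eqref{eq:flat} and complex conjugation give $\sum_\nu\epsilon_\nu|w_\nu|e^{2ij\phi_\nu}\ll M^{-5J}$ for $|j|\le J$. Each $\cos^{n-j}\phi\sin^j\phi$ is a linear combination of these exponentials. Hence
\begin{equation}\label{eq:system}
\Big|\sum_{\nu=1}^m\epsilon_\nu\xi(k_\nu)\Big|\le\eta,\qquad\eta=C_2M^{-5J},
\end{equation}
for a suitable constant $C_2$.

Choose a function $\chi$ on $\R^{n+1}$ whose Fourier transform is smooth, even, positive in the open unit ball and zero outside it. Then $\chi$ is real. As $p$ is even, $d\tau=\eta^{n+1}\chi(\eta x)^p\,dx$ is a positive measure of mass $O(1)$. Its Fourier transform is nonnegative, and is $\gg1$ on the ball of radius $\eta$. Put
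\[
E(x)=\sum_{0<\|k\|\le M}\|k\|^{-1}e(x\cdot\xi(k)).
\]
By expanding the power and then using H\"older's inequality, the total weight of the solutions of \eqref{eq:system} is
\begin{equation}\label{eq:holder}
\ll\int(E+\bar E)^m\,d\tau\ll\|E\|_{L^p(\tau)}^m .
\end{equation}

Split the vectors $k$ into four classes, according to the sign of $\sin\phi\cos\phi$ and to which of $|\sin\phi|$, $|\cos\phi|$ is larger. In each class, after a signed permutation of coordinates,
\[
\xi(k)=r(1,s,\dots,s^n),\qquad r\asymp\|k\|,\quad s\in[0,1],
\]
where $s$ is $|\tan\phi|$ or $|\cot\phi|$. Non-proportional vectors in one class satisfy
\[
|s-s'|\ge|\sin(\phi-\phi')|\gg M^{-2}.
\]
Let $\varepsilon=1/(3m)$ and fix $K$ as in lemma \ref{lem:cone}. Choose $K^\ell\asymp M^2$ so that every interval of length $K^{-\ell}$ contains at most one value of $s$ from each class. Split further into $O(\log M)$ subclasses of the form $R\le r\le R(1+K^{-n})$, where $R\gg1$.

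Let $E'$ be the part of $E$ belonging to one subclass. After dilation by $1/R$, the Fourier support of $\chi(\eta x)E'(x)$ lies within $O(M^{-5J})$ of the cone in lemma \ref{lem:cone}. Since $K^{-n\ell}\asymp M^{-4J}$, the lemma applies. Each resulting piece of $E'$ involves only the multiples of one primitive vector $k_0$, and so is bounded pointwise by $O(\log M/\|k_0\|)$. Therefore
\[
\|E'\|_{L^p(\tau)}\ll M^{2\varepsilon}\Big(\sum_{0<\|k_0\|\le M}\frac{\log^2M}{\|k_0\|^2}\Big)^{1/2}\ll M^{2\varepsilon}(\log M)^{3/2}.
\]
Summing over subclasses gives $\|E\|_{L^p(\tau)}\ll M^{3\varepsilon}$, and \eqref{eq:holder} completes the proof.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:tuples}(a)]
Let $M$ be large and $\delta=M^{-17m^{3/2}}$, so that $\delta\le M^{-17mJ}$. Call a tuple \emph{flat} if \eqref{eq:flat} holds with $C_1=1$ at some point of $U$.

The gradients of the functions $\partial^j\Phi$, $j\le J$, are $O(M)$ on $U$. Fix an $M^{-5J-1}$-net of $U$ with $O(M^{10J+2})$ points. Every flat tuple satisfies \eqref{eq:flat}, with a suitable $C_1$, at a point of the net. By lemma \ref{lem:flat}, the flat tuples have total weight $O(M^{10J+3})$. By lemma \ref{lem:crude}, their contribution to $\int_UW_m(z;M,\delta)\,d\alpha\,d\beta$ is
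\[
\ll M^{10J+3}\cdot M^3\delta^{1/m}\le M^{6-7J}\le M^{-1}.
\]

If a tuple is not flat, then at every point of $U$ where $|\Phi|\le\delta$ we have $|\partial^j\Phi|>M^{-5J}$ for some $1\le j\le J$. By lemma \ref{lem:sub}, these tuples contribute
\[
\ll M^m(\delta M^{5J})^{1/J}\le M^{5-16m}\le M^{-1}.
\]
Thus the sum of $W_m(z;M,M^{-17m^{3/2}})$ over all powers of two $M$ is integrable on $U$. Its terms therefore tend to zero almost everywhere.
\end{proof}

\section{Unsmoothing}\label{sec:unsmooth}

\subsection{Approximating the sharp count}

\begin{proposition}\label{prop:unsmooth}
If $z$ is admissible and $1\le M\le T$, then
\[
\|S_\Lambda(\cdot,\rho)-S_M\|_T\ll M^{-1/2}.
\]
\end{proposition}

\begin{proof}
We first note that, for $K\ge1$ and coefficients $|b_k|\le1$,
\begin{equation}\label{eq:mv}
\Big\|\sum_{k\in\Lambda^*,\,|k|\le K}b_k\,e(t|k|)\Big\|_T\ll K(1+K/T)^{1/2}.
\end{equation}
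To see this, put $H=\max(T,K)$ and majorize $1_{[T,2T]}$ by $\omega(t/H)$, where $\omega\ge1_{[-2,2]}$ is integrable with Fourier support in $[-1,1]$. Only pairs with $\big||k|-|l|\big|\le1/H$ survive in the mean square, and each contributes $O(H/T)$. Their number is at most $P(K,2)+O(K^2)\ll K^2$, by proposition \ref{prop:pairs}.

Let $\psi\ge0$ be a smooth radial function of mass one supported in the unit disc. Let $\tilde N(t)$ be the sum over $\Lambda$ of the convolution of $1_{\{|x|\le t\}}$ with $T^2\psi(Tx)$. Then, for $t\ge1$,
\begin{equation}\label{eq:sandwich}
\tilde N(t-1/T)\le N_\Lambda(t)\le\tilde N(t+1/T).
\end{equation}
Poisson summation and $J_1(x)=\sqrt{2/(\pi x)}\cos(x-\frac{3\pi}4)+O(x^{-3/2})$ give
\begin{gather*}
\tilde N(t)=\frac{\pi t^2}{\beta}+\sqrt t\,\tilde F(t)+O(t^{-1/2}),\\
\tilde F(t)=\frac1{\pi\beta}\sum_{k\in\Lambda^*\setminus\{0\}}\hat\psi(k/T)\frac{\cos(2\pi t|k|-\frac{3\pi}4)}{|k|^{3/2}}.
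\end{gather*}
We have $\hat\psi(\xi)\ll(1+|\xi|)^{-1}$ and $\hat\psi(\xi)=1+O(|\xi|)$. Apply \eqref{eq:mv} to the dyadic blocks $|k|\asymp K$, for $K=1,2,4,\dots$. A shift in $t$ only multiplies the coefficients by factors of modulus one. So, uniformly in $s$,
\begin{align*}
\|\tilde F(\cdot+s)\|_T&\ll\sum_KK^{-1/2}\ll1,\\
\|\tilde F(\cdot+s\pm\tfrac1T)-\tilde F(\cdot+s)\|_T&\ll\sum_KK^{-1/2}\min(1,K/T)\ll T^{-1/2},\\
\|\tilde F(\cdot+s)-F_M(\cdot+s)\|_T&\ll\sum_{K\le2M}\frac{K^{1/2}}T+\sum_{K\ge M}K^{-1/2}\ll M^{-1/2}.
\end{align*}
For $0\le s\le1$ and $T\le t\le2T$ we have $(t+s\pm1/T)^2=(t+s)^2+O(1)$ and $\sqrt{t+s\pm1/T}=\sqrt t+O(T^{-1/2})$. Inserting these estimates in \eqref{eq:sandwich} gives
\[
\Big\|\frac{N_\Lambda(t+s)-\frac\pi\beta(t+s)^2}{\sqrt t}-F_M(t+s)\Big\|_T\ll T^{-1/2}+M^{-1/2}.
\]
Subtract the case $s=0$ from the case $s=\rho$.
\end{proof}

\subsection{Proofs of the main results}

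\begin{proof}[Proof of theorem \ref{thm:var}]
Take $M=B/\rho$, which is at most $T$ for large $T$. Proposition \ref{prop:unsmooth} gives $\|S_\Lambda-S_M\|_T\ll\sigma B^{-1/2}$. Apply proposition \ref{prop:var}, and let first $T$ and then $B$ tend to infinity.
\end{proof}

We use two standard ways of comparing random variables $X$ and $X'$. First, when they are defined on the same space, Chebyshev's inequality gives
\begin{equation}\label{eq:perturb}
D(X)\le D(X')+2\big(\E|X-X'|^2\big)^{1/3}.
\end{equation}
Second, let $m$ be even. Suppose that the moments of $X$ and $X'$ up to order $m$ differ by at most $\varepsilon$, and that $\E X'^m\le(Am)^{m/2}$ with $A\ge1$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\E e^{i\lambda X}-\E e^{i\lambda X'}|\le\varepsilon(e^{|\lambda|}-1)+2\big(e^2A\lambda^2/m\big)^{m/2}.
\end{equation}
Esseen's smoothing lemma \cite[XVI.3]{F}, with the triangle inequality applied to the smoothed distribution functions, gives
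\[
D(X)\ll D(X')+\frac1H+\int_{-H}^H|\E e^{i\lambda X}-\E e^{i\lambda X'}|\,\frac{d\lambda}{|\lambda|}
\]
for every $H>0$. With $H=\sqrt{m/A}/(2e)$ we conclude that
\begin{equation}\label{eq:momdist}
D(X)\ll D(X')+\sqrt{A/m}+\varepsilon e^{\sqrt m},
\end{equation}
where the implied constant is absolute.

\begin{proof}[Proof of theorem \ref{thm:main}]
If $\theta\ge1/60$, then \eqref{eq:main} is trivial and \eqref{eq:mainmom} is empty. Otherwise let $m\ge2$ be the largest even integer less than $(18\theta)^{-2/3}$, so that $m\asymp\theta^{-2/3}$. Choose $\theta'$ with $\theta<\theta'<1/(18m^{3/2})$ and put $M=T^{\theta'}$. Then $\rho M\to\infty$, and proposition \ref{prop:unsmooth} gives
\begin{equation}\label{eq:close}
\|S_\Lambda/\sigma-S_M/\sigma\|_T\to0 .
\end{equation}
By theorem \ref{thm:trunc}(a), the first $m$ moments of $S_M/\sigma$ tend to those of $G$. Apply \eqref{eq:momdist} with $X'=G$ and $A=1$, and then \eqref{eq:perturb}. This gives $\limsup D_\Lambda(T,\rho)\ll m^{-1/2}$ with an absolute constant, which is \eqref{eq:main}.

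By \eqref{eq:close}, every weak limit point $\mu$ of $\mu_{T,\rho}$ is also a limit point of the laws of $S_M/\sigma$. The $m$-th moments of these laws are bounded, so their moments of order $j<m$ converge to those of $\mu$ along the relevant sequence. Since $m\ge(18\theta)^{-2/3}-2$, this proves \eqref{eq:mainmom}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:rate}]
Put $\theta=\log(1/\rho)/\log T$. We may assume that $\rho$ and $\theta$ are small. Otherwise \eqref{eq:rate} is trivial, while in the range of \eqref{eq:lower} both are small if $\rho_0$ is. Let $M=\rho^{-4}\le T$, and let $m$ be the largest even integer not exceeding $1/(8\sqrt\theta)$.

By theorem \ref{thm:trunc}(b), the first $m$ moments of $S_M/\sigma$ and $Z_M$ differ by at most $\rho^{-32m^2}/T\le T^{-1/2}$. By proposition \ref{prop:unsmooth} and lemma \ref{lem:model}(i),
\begin{equation}\label{eq:tails}
\|S_\Lambda/\sigma-S_M/\sigma\|_T^2\ll\rho^3,\qquad\E(Z-Z_M)^2\ll\rho^3 .
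\end{equation}
Using \eqref{eq:perturb} twice, and \eqref{eq:momdist} with lemma \ref{lem:model}(ii), we obtain
\[
D_\Lambda(T,\rho)\ll D(Z)+\rho+m^{-1/2}+T^{-1/2}e^{\sqrt m}.
\]
Here $m^{-1/2}\ll\theta^{1/4}$. Since $m\le\sqrt{\log T}$, the last term is $\ll T^{-1/3}\ll\theta^{1/4}$. Lemma \ref{lem:model}(iii) now gives \eqref{eq:rate}.

In the range of \eqref{eq:lower} we have $\log T\ge125\log^3(1/\rho)$. Hence $m\ge\log(1/\rho)$ if $\rho_0$ is small. It follows from \eqref{eq:taylor} and \eqref{eq:tails} that
\[
\int\sin(\lambda x)\,d\mu_{T,\rho}(x)=\E\sin(\lambda Z)+O(\rho)\qquad(0\le\lambda\le1).
\]
Fix a nonzero smooth function $h\ge0$ with compact support in $(0,1)$, and put $\varphi(x)=\int h(\lambda)\sin(\lambda x)\,d\lambda$. This is an odd Schwartz function, so $\E\varphi(G)=0$. By lemma \ref{lem:model}(iv) and integration by parts,
\[
\rho\log\frac1\rho\ll\Big|\int\varphi\,d\mu_{T,\rho}-\E\varphi(G)\Big|\le D_\Lambda(T,\rho)\int|\varphi'(x)|\,dx .
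\]
This proves \eqref{eq:lower}. Finally, if $(\log T)^{-1/4}\le\rho\le\rho_0$ and $\rho_0$ is small, then \eqref{eq:lower} applies and $\theta^{1/4}\le\rho\log(1/\rho)$. This gives the last assertion.
\end{proof}

\end{document}
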